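\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\bA{{\mathbb A}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\kb{{\bar k}}
\newcommand\aff{{\mathrm{aff}}}
\newcommand\qa{{\mathrm{qa}}}
\newcommand\Ch{\mathrm X^*}
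\newcommand\bPic{\mathbf{Pic}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Bun{\operatorname{Bun}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\PGL{\operatorname{PGL}}

\title[Anti-affine homogeneous varieties]{Rational curves, principal bundles and classification of anti-affine homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of quasi-abelian varieties over a field $k$ to all pointed homogeneous varieties $X$ with $\cO_X(X)=k$. Such a variety is a principal bundle over the product of an abelian variety and a rationally connected homogeneous variety, and we determine the bundles that occur. The main step holds in every characteristic: a homogeneous space of a connected affine group has only constant functions if and only if its geometric points can be joined by complete rational curves. We also give a numerical criterion for this property and describe the connected automorphism group of $X$.
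\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field. A variety $X$ over $k$ is \emph{homogeneous} if a connected algebraic group acts transitively on it, and \emph{anti-affine} if $\cO_X(X)=k$. Two families of anti-affine homogeneous varieties are well understood. The complete ones are, over an algebraically closed field, the products of an abelian variety and a complete homogeneous space of a semisimple group \cite{Sa03}; see \cite{BMS26} for other fields. Those which are groups are called \emph{quasi-abelian varieties}. By the main theorem of C.~and F.~Sancho de Salas \cite{SS09}, also proved by Brion \cite{Br09}, a quasi-abelian variety amounts to an abelian variety $Y$, a Galois-stable lattice $\Lambda\subset\Pic^0(Y_{k_s})$ and, in characteristic $0$, a subspace $V\subset H^1(Y,\cO_Y)$. In \cite{SS09} that theorem is meant as a first step towards all anti-affine homogeneous varieties. The aim of this paper is to extend it to all those which have a rational point.

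The difficulty lies with the \emph{linear} homogeneous varieties, that is, the homogeneous spaces $L/H$ of connected affine algebraic groups. The subgroups $H$ for which $L/H$ is anti-affine are the epimorphic subgroups of Bien and Borel \cite{BB92}. Contrary to what is suggested in the introduction of \cite{SS09}, these varieties need not be principal bundles over complete ones (Remark \ref{plane}). We show that they nevertheless contain many complete curves.

We call a variety $Z$ \emph{rationally connected} if every finite subset of $Z(\kb)$ lies in the image of a morphism $\bP^1_\kb\to Z_\kb$. The morphism must be defined on the whole of $\bP^1$, although $Z$ need not be complete. Let $H\subset G$ be connected affine algebraic groups over $\kb$, with Lie algebras $\fh\subset\fg$. For an $H$-module $M$, let $\Sigma(M)$ be the set of determinants of the non-zero quotient modules of $M$. By the Jordan--H\"older theorem it is a finite set of characters of $H$. We call the pair $(G,H)$ \emph{positive} if $H$ has a one-parameter subgroup $\mu$ with
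\begin{equation}\label{positive}
\begin{aligned}
\langle\chi,\mu\rangle&>0&&\text{for all }\chi\in\Sigma(\fg/\fh),\\
\langle\theta,\mu\rangle&=0&&\text{for all characters $\theta$ of $G$.}
\end{aligned}
\end{equation}

\begin{theorem}\label{structure}
{\bf (Structure in the linear case)} Let $L$ be a connected affine algebraic group over $k$, $H$ a subgroup scheme and $Z=L/H$. The following are equivalent:
\begin{enumerate}
\item $Z$ is anti-affine.
\item There is a purely inseparable isogeny of algebraic groups $L'\to L_\kb$ such that $(L',H')$ is positive, where $H'$ is the reduced identity component of the inverse image of $H_\kb$. (In characteristic $0$ this says that $(L_\kb,H^0_\kb)$ is positive.)
\item $Z$ is rationally connected.
\item $H^0(Z,\cE)$ is finite dimensional for every vector bundle $\cE$ on $Z$.
\end{enumerate}
\end{theorem}

For homogeneous bundles, (4) says that induction from $H$ to $L$ preserves finite dimensionality, a property studied in \cite{BB92}. Bien, Borel and Koll\'ar \cite{BBK96} deduced such finiteness from the existence of complete curves, and they obtained rational connectedness under additional hypotheses on $H$. As far as we know, the general implication (1)$\Rightarrow$(3) is new even in characteristic $0$. For reductive $L$ in characteristic $0$, Petukhov \cite{Pe10} gives a different criterion for (1), based on work of Sukhanov; see \cite{Br17} for an account of the subject.

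To construct the curves, we regard a morphism $\bP^1\to G/H$ as a principal $H$-bundle $E$ on $\bP^1$ whose induced $G$-bundle is trivialized. An estimate in the spirit of the Grauert--M\"ulich theorem \cite{GM75} shows that $E(\fg/\fh)$ is ample for a general $E$ of suitable degree. The induced $G$-bundle is then general too, hence trivial.

For the classification, lattices must be replaced by slightly larger groups. A \emph{discrete group} will be a commutative group scheme $\Lambda$, locally of finite type and of dimension $0$, with $\Lambda(\kb)$ finitely generated. In characteristic $0$ it is just a finitely generated Galois module. Our main result is the following.

\begin{theorem}\label{main}
{\bf (Classification of anti-affine homogeneous varieties)} Over any field $k$, the isomorphism classes of pointed anti-affine homogeneous varieties $X$ correspond bijectively to the isomorphism classes of the following data:
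\begin{enumerate}
\item An abelian variety $Y$ and a pointed rationally connected homogeneous variety $Z$.
\item A discrete subgroup $\Lambda\hookrightarrow\bPic^0(Y)$ and a homomorphism $\lambda\colon\Lambda\to\bPic(Z)$ which vanishes on no non-trivial finite subgroup scheme.
\item A subspace $V\subset H^1(Y,\cO_Y)$, with $V=0$ if $\operatorname{char}(k)>0$, and a linear map $v\colon V\to H^1(Z,\cO_Z)$.
\end{enumerate}
The pair $(\lambda,v)$ is required to be fixed by some connected algebraic group acting transitively on $Z$.

The variety $X$ is a principal bundle over $Y\times Z$ with structural group $\Lambda^D\times V^*$. The varieties $Z$ in {\rm(1)} are exactly the spaces $L/H$ satisfying the conditions of Theorem \ref{structure}.
\end{theorem}

If $Z$ is a point, then (2) forces $\Lambda$ to be a lattice and we recover the theorem of \cite{SS09,Br09}. The invariance of $\lambda$ is automatic when $\Lambda$ is \'etale, in particular in characteristic $0$. Over an algebraically closed field, the fibration $X\to Y\times Z$ and its independence of the acting group are due to Brion \cite{Br11}. We adapt his arguments to an arbitrary field, and we use the Cartier duality method of \cite{SS09} to decide which bundles occur.

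Theorem \ref{structure} also implies that there is a largest connected algebraic group acting faithfully on $X$, and we compute it from the data (Theorem \ref{aut}). In particular $Z$ has a canonical expression $L/H$. The classification is thus reduced to abelian varieties and to pairs of affine groups subject to the numerical condition \eqref{positive}. We do not attempt to list those pairs. As in \cite{SS09}, we do not treat forms without rational points.

\bigskip
\noindent{\bf Notation and conventions.} We write $k_s$ and $\kb$ for a separable and an algebraic closure of $k$. Group schemes are of finite type over $k$, except for discrete groups and Picard schemes. An \emph{algebraic group} is a smooth group scheme, $\Ch(G)$ is the character group of $G$, and modules are finite dimensional. Varieties are separated, of finite type and geometrically integral. \emph{Pointed} means endowed with a rational point, which morphisms must respect. A pointed homogeneous variety is a quotient $G/H$, so it is smooth and quasi-projective.

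Principal bundles are locally trivial for the fppf topology, and we abbreviate ``principal $G$-bundle'' to ``$G$-bundle''. If $E$ is a $G$-bundle, $E(M)$ and $E(\chi)$ are the vector bundles associated with a module $M$ and a character $\chi$. The Cartier dual of $K$ is $K^D$. For a pointed anti-affine variety $W$, the functor $\bPic(W)$ sends $S$ to $\Pic(W\times S)/\Pic(S)$. A group $L$ acting on $Z$ \emph{fixes} $(\lambda,v)$ if $g^*\circ\lambda=\lambda$ and $g^*\circ v=v$ over $k'$, for every algebraically closed field $k'\supset k$ and every $g\in L(k')$.

\section{Quasi-abelian part of a homogeneous variety: Rigidity}

We first collect the known results that we use.

\begin{theorem}\label{groups}
Let $G$ be a group scheme.
\begin{enumerate}
\item $G$ has a normal quasi-abelian subgroup $G_\qa$ with $G/G_\qa$ affine, and $G_\qa$ is central if $G$ is connected. Quasi-abelian varieties are smooth, connected and commutative, and pointed morphisms between them are homomorphisms \cite[III.3.8]{DG70}.
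\item If $G$ is connected, it has a smallest connected affine normal subgroup scheme $G_\aff$ such that $G/G_\aff$ is an abelian variety \cite[9.2]{BLR90}.
\item If $\cA$ is quasi-abelian, then $\cA_\aff$ is smooth, and it is a torus if $\operatorname{char}(k)>0$ \cite{SS09,Br09}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{facts}\leavevmode
\begin{enumerate}
\item A connected affine algebraic group is a rational variety over $\kb$ \cite{Bo91}. Hence every morphism from a linear homogeneous variety to an abelian variety is constant.
\item A morphism from a product of two pointed smooth varieties to an abelian variety is the sum of two morphisms defined on the factors \cite[\S3]{Mi86}.
\item Let a connected algebraic group $G$ act faithfully on a smooth variety $W$. The stabilizers of rational points are affine. If the Albanese variety of $W_\kb$ is trivial, then $G$ is affine (Nishi and Matsumura, \cite{Ma63}).
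\end{enumerate}
\end{theorem}

\begin{theorem}\label{rigidity}
{\bf (Rigidity, \cite{SS09})} Let $W$ be a pointed anti-affine variety and let $S$, $T$ be varieties. If a morphism $W\times S\to T$ is constant on $W\times\{s\}$ for some $s\in S(k)$, then it factors through $S$.
\end{theorem}

\begin{definition}
A \emph{presentation} of a pointed variety $X$ is a structure of $\cA$-bundle $q\colon X\to Z$, where $\cA$ is a quasi-abelian variety and $Z$ is a linear anti-affine homogeneous variety, pointed by the image of the base point.
\end{definition}

In this situation $q_*\cO_X=\cO_Z$, so $X$ is anti-affine. For $k=\kb$ the next statement is in \cite{Br11}.

\begin{proposition}\label{presentation}
A pointed anti-affine homogeneous variety $X$ has a presentation, unique up to a unique isomorphism. Every action of a connected algebraic group on $X$ commutes with $\cA$, and therefore descends to $Z$.
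\end{proposition}

\begin{proof}
Write $X=G/H$ with $G$ acting faithfully, and put $\cA=G_\qa$. Since $\cA$ is central, $\cA\cap H$ acts trivially on $X$, so it is trivial. Hence $X\to Z=G/\cA H$ is an $\cA$-bundle. Its base is anti-affine and homogeneous under the affine group $G/\cA$.

Now take any presentation, and let a connected algebraic group $G'$ act on $X$. The morphism
$$\cA\times(G'\times X)\to X,\qquad(a,g,x)\mapsto a^{-1}gax$$
is independent of $a$ when $g=e$. By rigidity it is always independent of $a$, so the actions commute.

Suppose that $G'$ is quasi-abelian. By Theorem \ref{facts} it acts on $Z$ through an affine quotient, hence trivially. So $gx=c(g,x)x$ for a morphism $c\colon G'\times X\to\cA$. Since $c(e,x)=0$, rigidity shows that $c$ is independent of $x$. Thus $G'$ acts through a unique homomorphism $G'\to\cA$. Applying this to the structural groups of two presentations gives the uniqueness.
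\end{proof}

\begin{remark}\label{affineN}
Let $X=G/H$ with $G$ connected and acting faithfully. By Theorem \ref{facts}(3), $N=G_\aff H$ is an affine normal subgroup scheme, and $X$ maps onto the abelian variety $G/N$. The map $G_\qa\to G/N$ is surjective, since its cokernel is both affine and an abelian variety. If $X$ is rationally connected, then $G/N$ is trivial. So \emph{rationally connected homogeneous varieties are linear}.
\end{remark}

\section{Structure of linear anti-affine homogeneous varieties}

In this section we prove Theorem \ref{structure}. Until its last proof, $k$ is algebraically closed and $H\subset G$ are connected affine algebraic groups.

\subsection{Principal bundles on the projective line}

The stack $\Bun_H$ of $H$-bundles on $\bP^1$ is algebraic and smooth over $k$ \cite{Ho10}, so its connected components are irreducible. Every $H$-bundle on $\bP^1$ is trivial over a dense open subset, by the theorem of Steinberg and Borel--Springer \cite[8.6]{BS68} and because the unipotent radical of $H$ is split.

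Fix an $H$-module $M$ of dimension $n>0$. For an $H$-bundle $E$ write
$$E(M)=\cO(a_1)\oplus\dots\oplus\cO(a_n),\qquad a_1\geq\dots\geq a_n.$$
We call $E$ \emph{general} if $(a_1,\dots,a_n)$ is constant near $E$ in $\Bun_H$. By semicontinuity the general bundles form a dense open substack. A point of $E$ identifies the corresponding fibre of $E(M)$ with $M$. Whether a subspace of that fibre is an $H$-submodule does not depend on the point chosen.

\begin{lemma}\label{gap}
There is an integer $d\geq0$, depending only on $H$ and $M$, with the following property. If $E$ is general and $a_r-a_{r+1}>d$, then all the fibres of $F=\cO(a_1)\oplus\dots\oplus\cO(a_r)$ are $H$-submodules.
\end{lemma}

\begin{proof}
Since $H$ is rational, we may identify a neighbourhood $U$ of $e$ in $H$ with an open subset of an affine space, with $e$ as the origin. In these coordinates $H$ acts on $M$ by a matrix $R/\rho$, where $\rho$ and the entries of $R$ are polynomials and $\rho(0)\neq0$. Let $d$ bound their degrees.

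Being a submodule is a closed condition. So it suffices to treat a point near which $E$ is trivial. Choose a coordinate $t$ vanishing at that point, and trivialize $E$ on a neighbourhood $\Omega\subset\bA^1$ of it. The fibres of $F$ become subspaces $F_t\subset M$, for $t\in\Omega$. As $U$ is dense in $H$, it is enough to prove that $hF_0=F_0$ for $h\in U(k)$.

The line $s\mapsto sh$ of the affine space gives a morphism $\gamma\colon\bA^1\setminus\Delta\to H$, with $\Delta$ finite, $0,1\notin\Delta$, $\gamma(0)=e$ and $\gamma(1)=h$. In $\bP^1\times\bA^1$, with coordinates $(t,c)$, let $B$ be the union of the lines $t=0$ and $t=c/s$ for $s\in\Delta$. Choose a neighbourhood $C$ of $c=0$ over which $B$ is contained in $\Omega\times C$.

Define an $H$-bundle $\cE$ on $\bP^1\times C$ by gluing the pull-back of $E$ on the complement of $B$ to the trivial bundle on $\Omega\times C$. The transition function, from the given trivialization to the new one, is $\gamma(c/t)$. For $c=0$ we recover $E$ with its trivialization. Since $E$ is general, we may shrink $C$ so that all the $\cE_c(M)$ have the same splitting type. The sums of their first $r$ summands then form a subbundle $\cF\subset\cE(M)$. Indeed, by cohomology and base change the relative evaluation map of $\cE(M)(-a_r)$ has constant rank $r$, and $\cF(-a_r)$ is its image.

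For $c\in C(k)$, the element $\gamma(c/t)$ acts on $M$ by
$$\frac{t^dR(ch/t)}{t^d\rho(ch/t)}.$$
The numerator is polynomial in $t$, and the denominator is a polynomial of degree $d$. Let $D_c$ be the divisor of zeros of the latter. The identification outside $B$ therefore extends to a morphism $E(M)\to\cE_c(M)(D_c)$. The induced morphism
$$F\longrightarrow\big(\cE_c(M)/\cF_c\big)(D_c)$$
is zero, because $a_r>a_{r+1}+d$. Hence, in the chart $\Omega\times C$,
$$\cF_{(t,c)}=\gamma(c/t)F_t\qquad\text{for }(t,c)\notin B.$$
In particular $\cF_{(t,t)}=hF_t$ for $0\neq t\in\Omega\cap C$. Both sides are morphisms from $\Omega\cap C$ to a Grassmannian, so they also agree at $t=0$. This gives $F_0=\cF_{(0,0)}=hF_0$.
\end{proof}

\begin{proposition}\label{slope}
If $E$ is general and $\deg E(\chi)\geq N\geq0$ for all $\chi\in\Sigma(M)$, then $a_n\geq N/n-(n-1)d$.
\end{proposition}

\begin{proof}
Let $r<n$ be the largest index with $a_r-a_{r+1}>d$, and let $F$ be as in Lemma \ref{gap}. If there is no such index, put $r=0$ and $F=0$. The summands of $F'=E(M)/F$ have degree at most $a_n+(n-1)d$.

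Each fibre of the line subbundle $(\det F')^*\subset E(\bigwedge^{n-r}M^*)$ is an $H$-stable line of weight $-\chi$, for some $\chi\in\Sigma(M)$. Since $\Sigma(M)$ is finite and $\bP^1$ is irreducible, one $\chi$ serves for all fibres. So $(\det F')^*$ lies in the subbundle associated with the eigenspace of weight $-\chi$, which is a sum of copies of $E(-\chi)$. Therefore
$$N\leq\deg E(\chi)\leq\deg F'\leq(n-r)\big(a_n+(n-1)d\big),$$
and the bound follows.
\end{proof}

For a one-parameter subgroup $\mu$ of $H$, let $E_\mu$ be the $H$-bundle induced through $\mu$ from the $G_m$-bundle of $\cO(1)$. Thus $\deg E_\mu(\chi)=\langle\chi,\mu\rangle$. Let $\cW$ be the Weyl group of $G$.

\begin{lemma}\label{component}
If $\mu$ is orthogonal to $\Ch(G)$, the $G$-bundle induced by $E_{|\cW|\mu}$ lies in the connected component of the trivial bundle in $\Bun_G$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $G$ containing the image of $\mu$. Every $\cW$-invariant character of $T$ has a positive multiple which extends to $G$, as one sees in the reductive quotient of $G$. Hence $\sum_{w\in\cW}w\mu=0$.

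Choose distinct points $x_w\in\bA^1$. For $(g_w)\in G^{\cW}$, glue the trivial $G$-bundle on the complement of these points to trivial bundles near them, with transition functions $g_w\,\mu(t-x_w)\,g_w^{-1}$. This is a family over the connected variety $G^{\cW}$. When all $g_w=e$ it gives the bundle induced by $E_{|\cW|\mu}$. When each $g_w$ represents $w$, it gives a bundle induced by a $T$-bundle of degree $\sum_w w\mu=0$, which is trivial.
\end{proof}

\subsection{Separable case}

A morphism $f$ from $\bP^1$ to a smooth variety $W$ is \emph{very free} if $f^*T_W$ is ample. The next lemma is standard; compare \cite{BBK96} and \cite[II.7, IV.3]{Ko96}. We give the argument because $W$ is not assumed complete.

\begin{lemma}\label{free}
Let $W$ be a homogeneous variety with a very free morphism $f\colon\bP^1\to W$. Then $W$ is rationally connected, and $H^0(W,\cE)$ is finite dimensional for every vector bundle $\cE$.
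\end{lemma}

\begin{proof}
Pull the sections of $\cE$ back to $\bP^1\times W$ and filter them by their order of vanishing along the graph of $f$. The filtration is separated, and its $j$-th quotient embeds in $H^0(\bP^1,f^*\cE\otimes S^jf^*\Omega_W)$. This space is zero for large $j$, whence the finiteness.

Composing $f$ with a cover $\bP^1\to\bP^1$ of degree $m$ gives a very free $f_m$ with $H^1(f_m^*T_W(-m))=0$. Evaluation at $m$ distinct points is then smooth at $f_m$. So there is a dense open set $U_m\subset W^m$ whose elements are the values of very free morphisms at those points. We may take $U_2$ stable under a transitive group. Given $z_1,\dots,z_m\in W(k)$, we can therefore choose $(w_1,\dots,w_m)\in U_m$ with $(w_i,z_i)\in U_2$ for all $i$.

Attach to a very free curve through $w_1,\dots,w_m$ a very free curve from $w_i$ to $z_i$, for each $i$. We get a morphism $g\colon C\to W$ from a tree of projective lines, with smooth points $p_i$ mapping to $z_i$. On each attached curve, $g^*T_W(-2)$ has no $H^1$. It follows that $H^1(C,g^*T_W(-\sum p_i))=0$. Take a smoothing of $(C,p_1,\dots,p_m)$. The relative scheme of morphisms to $W$ sending $p_i$ to $z_i$ is smooth over the base at $g$ \cite[II.1.7]{Ko96}. So it has a point over which the curve is $\bP^1$.
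\end{proof}

\begin{theorem}\label{separable}
The following are equivalent:
\begin{enumerate}
\item[(a)] $G/H$ is anti-affine and the conjugates of $\fh$ span $\fg$.
\item[(b)] The pair $(G,H)$ is positive.
\item[(c)] There is a very free morphism $\bP^1\to G/H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $H\neq G$. Put $M=\fg/\fh$ and $n=\dim M$.

(a)$\Rightarrow$(b). The group $\Ch(H)$ embeds in the character group of a maximal torus of $H$. So every rational linear form on $\Ch(H)$ has a positive multiple given by a one-parameter subgroup. If (b) fails, then $0$ lies in the convex hull of the image of $\Sigma(M)$ in the cokernel of $\Ch(G)_\bQ\to\Ch(H)_\bQ$. Clearing denominators we obtain
$$\chi_1+\dots+\chi_r=\theta|_H,\qquad r\geq1,\quad\chi_i\in\Sigma(M),\quad\theta\in\Ch(G),$$
with repetitions allowed. Write $\chi_i=\det(\fg/\fm_i)$, where $\fh\subset\fm_i\subsetneq\fg$ is an $H$-submodule. Let $u_i\in\bigwedge\fg^*$ generate the top exterior power of the annihilator of $\fm_i$. It has weight $-\chi_i$, so the vector
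$$u=u_1\otimes\dots\otimes u_r\otimes1\in\big(\textstyle\bigwedge\fg^*\big)^{\otimes r}\otimes k_\theta$$
is fixed by $H$. As $G/H$ is anti-affine, $u$ is fixed by $G$. Hence $G$ stabilizes the line $ku_1$, and with it $\fm_1$. Then $\fm_1$ contains all the conjugates of $\fh$, a contradiction.

(b)$\Rightarrow$(c). Take $\mu$ as in \eqref{positive}, $d$ as in Lemma \ref{gap}, and a multiple $N$ of $|\cW|$ with $N>n(n-1)d$. Let $\mathcal U$ be the non-empty open substack of general bundles in the component of $E_{N\mu}$ in $\Bun_H$. For $E$ in $\mathcal U$ and $\chi\in\Sigma(M)$ we have $\deg E(\chi)=N\langle\chi,\mu\rangle\geq N$. By Proposition \ref{slope}, $E(\fg/\fh)$ is ample.

Consider the morphism $\mathcal U\to\Bun_G$ given by extension of the structural group. We argue as in \cite{DS95} for Borel subgroups. The reductions to $H$ of a $G$-bundle $P$ are the sections of the smooth morphism $P/H\to\bP^1$. The obstructions to deforming a reduction $E$ along with $P$ lie in $H^1(\bP^1,E(\fg/\fh))$, which is zero for $E$ in $\mathcal U$. Thus $\mathcal U\to\Bun_G$ is smooth and its image is open.

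By Lemma \ref{component} this image lies in the component of the trivial bundle. That component is irreducible, and the trivial bundle is an open point of it because $H^1(\bP^1,\fg\otimes\cO)=0$. Hence some $E\in\mathcal U(k)$ induces the trivial $G$-bundle. It corresponds to a morphism $f\colon\bP^1\to G/H$, and $f^*T_{G/H}=E(\fg/\fh)$ is ample.

(c)$\Rightarrow$(a). By Lemma \ref{free}, $G/H$ is anti-affine. Let $\fn$ be the span of the conjugates of $\fh$. As $\fg/\fn$ is a $G$-module, it defines a trivial quotient bundle of $T_{G/H}$. By (c) this quotient is zero.
\end{proof}

\subsection{General case}

\begin{lemma}\label{isogeny}
Assume that $G/H$ is anti-affine. There are a purely inseparable isogeny $G'\to G$ of connected algebraic groups and a subgroup $H'\subset G'$, mapping isomorphically onto $H$, such that the conjugates of $\fh'$ span $\fg'$.
\end{lemma}

\begin{proof}
The conjugates of $H$ generate a closed normal subgroup of $G$. The quotient by it is affine and anti-affine, hence trivial. By \cite[2.2]{Bo91} there are $g_1,\dots,g_r\in G(k)$ such that
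$$\pi\colon H^r\to G,\qquad(h_i)\mapsto\textstyle\prod_i g_ih_ig_i^{-1}$$
is surjective. The image of its differential at any point, translated to $e$, lies in the span of the conjugates of $\fh$. In characteristic $0$, generic smoothness shows that $G'=G$ will do.

Let the characteristic be $p>0$. Consider all purely inseparable isogenies $G'\to G$ of connected algebraic groups, together with a subgroup $H'$ mapping isomorphically onto $H$. For each of them $\pi$ lifts to a surjective morphism $H^r\to G'$. So $k(G')$ embeds in the algebraic closure of $k(G)$ in $k(H^r)$, which is a finite extension of $k(G)$. We may therefore choose an isogeny of maximal degree. Replacing $(G,H)$ by $(G',H')$, we may assume that all these isogenies have degree $1$. It remains to prove that the span $\fn$ of the conjugates of $\fh$ is then $\fg$.

Being $G$-stable, $\fn$ is an ideal. It is spanned by elements whose $p$-th powers lie in $\fn$, so it is a $p$-ideal by Jacobson's formula. It is thus the Lie algebra of a normal subgroup scheme $N$ of height at most one \cite[II.7.4]{DG70}, and $N$ contains the Frobenius kernel of $H$. The Frobenius morphism factors as
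$$G\to G/N\to G^{(p)},$$
and the second map is a purely inseparable isogeny of degree $p^{\dim\fg/\fn}$. The map $H\to G/N$ factors through the Frobenius quotient $H^{(p)}$ of $H$. So the inclusion $H^{(p)}\subset G^{(p)}$ lifts to $G/N$. After base change by the inverse of the Frobenius automorphism of $k$, we obtain one of the isogenies considered above. Its degree is $1$, so $\fn=\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Clearly (3) implies (1). So does (4), since $Z$ is geometrically integral. For the other implications we may assume $k=\kb$, because $H^0$ commutes with field extensions.

A variety which is finite and surjective over the normal anti-affine variety $Z$ is again anti-affine. Indeed, the minimal polynomial over $k(Z)$ of a regular function has regular, hence constant, coefficients.

Assume (1), and let $H_0$ be the reduced identity component of $H$. Then $L/H_0$ is anti-affine. Apply Lemma \ref{isogeny} to $(L,H_0)$ to obtain $(L',H')$. For dimension reasons $H'$ is the reduced identity component of the inverse image of $H$. So $L'/H'\to Z$ is finite and surjective, and $L'/H'$ is anti-affine. By Theorem \ref{separable}, $(L',H')$ is positive. This is (2).

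Assume (2). By Theorem \ref{separable} and Lemma \ref{free}, $L'/H'$ satisfies (3) and (4). Since it maps onto $Z$, so does $Z$.
\end{proof}

\begin{remark}\label{plane}
The complement $Z$ of a point in $\bP^2$ is linear, homogeneous and anti-affine. Suppose, with $k=\kb$ of characteristic $0$, that it were a principal bundle over a complete homogeneous variety. As $Z$ is neither complete nor a group, the base would be $\bP^1$. The structural group would then be connected, so equal to $G_a$ or $G_m$. But all such bundles have non-constant functions. So non-complete factors $Z$ cannot be avoided in Theorem \ref{main}.
\end{remark}

\section{Homogeneous varieties as principal bundles}

The field $k$ is again arbitrary. Let $K$ be a commutative affine group scheme, and let $P$ be a $K$-bundle over an anti-affine variety $W$ on which a connected algebraic group $L$ acts. We say that $P$ is \emph{stable under $L$} if $g^*P_{k'}\simeq P_{k'}$ for every algebraically closed $k'\supset k$ and every $g\in L(k')$. The following lemma extends the construction of the group law of a quasi-abelian variety in \cite{SS09}.

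\begin{lemma}\label{lift}
Let $\widetilde L$ be the functor of pairs $(g,\tau)$, where $g$ is a point of $L$ and $\tau$ is a $K$-equivariant automorphism of $P$ over $g$. If $P$ is stable under $L$, then $\widetilde L$ is a group scheme, and it is a central extension of $L$ by $K$.
\end{lemma}

\begin{proof}
The functor $\widetilde L$ is an fppf sheaf. Since $W$ is anti-affine, $\Hom(W\times S,K)=K(S)$ for every $S$. So the kernel of $\widetilde L\to L$ is $K$, which is central.

The generic point of $L$ lifts to $\widetilde L$ over an algebraic closure of $k(L)$, hence over a finite extension. Spreading out, we find a non-empty $S$ and a flat morphism of finite type $S\to L$ which lifts to $\widetilde L$. The product morphism $S\times S\to L$ is flat and surjective, and it also lifts. So $\widetilde L$ is a $K$-torsor over $L$. It is representable because $K$ is affine.
\end{proof}

Let $X$ be a pointed anti-affine homogeneous variety, with its presentation $X\to Z$ of group $\cA$. Let $\mathcal K$ be the set of subgroup schemes $K$ with $\cA_\aff\subset K\subset\cA$ for which there is a pointed $\cA$-equivariant morphism $\alpha_K\colon X\to\cA/K$. To give $\alpha_K$ is the same as to give a reduction $Q=\alpha_K^{-1}(0)$ of the bundle $X\to Z$ to $K$ which contains the base point.

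\begin{lemma}\label{smallest}
For $K\in\mathcal K$ the morphism $\alpha_K$ is unique. The bundle $Q\to Z$ is stable under every connected algebraic group acting on $X$. The set $\mathcal K$ has a smallest element, and this element is affine.
\end{lemma}

\begin{proof}
The difference of two choices of $\alpha_K$ is a pointed morphism from $Z$ to the abelian variety $\cA/K$, so it is zero.

Let a connected algebraic group $G'$ act on $X$. By Theorem \ref{facts}(2) we have $\alpha_K(gx)=b(g)+\alpha_K(x)$ for a morphism $b\colon G'\to\cA/K$. For $g\in G'(k')$ with $k'$ algebraically closed, choose $a\in\cA(k')$ over $b(g)$. Then $a^{-1}g$ preserves $Q_{k'}$. By Proposition \ref{presentation} it commutes with $K$, and it covers the action of $g$ on $Z$. So $Q$ is stable.

If $K_1,K_2\in\mathcal K$, then $K_1+K_2\in\mathcal K$. By uniqueness, $\alpha_{K_1}$ and $\alpha_{K_2}$ define a morphism from $X$ to
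$$\cA/K_1\times_{\cA/(K_1+K_2)}\cA/K_2=\cA/(K_1\cap K_2).$$
Thus $\mathcal K$ is closed under intersections, and it has a smallest element. It contains the affine group $\cA\cap N$, with $N$ as in Remark \ref{affineN}, so the smallest element is affine.
\end{proof}

\begin{definition}
An \emph{admissible quadruple} $(\cA,K,Z,Q)$ consists of a quasi-abelian variety $\cA$, an affine subgroup scheme $K$ such that $\cA/K$ is an abelian variety, a pointed rationally connected homogeneous variety $Z$, and a pointed $K$-bundle $Q\to Z$, such that:
\begin{enumerate}
\item[(i)] $Q$ is stable under a connected algebraic group acting transitively on $Z$;
\item[(ii)] the bundle $Q/K'$ is non-trivial for every subgroup scheme $K'\subsetneq K$ with $K/K'$ finite.
\end{enumerate}
\end{definition}

Since $\cA_\aff$ is smooth, connected and affine, $K$ contains it. The quotient $K/\cA_\aff$ is affine and proper, hence finite. So the subgroups $K'\subset K$ with finite quotient are exactly those containing $\cA_\aff$.

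\begin{theorem}\label{quadruples}
The assignment $(\cA,K,Z,Q)\mapsto X=(\cA\times Q)/K$, where $K$ acts antidiagonally, is a bijection from the isomorphism classes of admissible quadruples to those of pointed anti-affine homogeneous varieties. Moreover $X$ is a $K$-bundle over $(\cA/K)\times Z$.
\end{theorem}

\begin{proof}
By Theorem \ref{structure} and Remark \ref{affineN}, a pointed homogeneous variety is rationally connected if and only if it is linear and anti-affine.

Start with an admissible quadruple. Then $X$ is the $K$-bundle over $(\cA/K)\times Z$ induced from $\cA\times Q$ by the sum $K\times K\to K$, so it is a separated scheme. It is also an $\cA$-bundle over $Z$, so it is a smooth anti-affine variety. Let $L$ be as in (i), and $\widetilde L$ as in Lemma \ref{lift} for $P=Q$. The group
\begin{equation}\label{GL}
G_L=(\cA\times\widetilde L)/K
\end{equation}
acts on $X$. It is a central extension of $L$ by $\cA$, hence a connected algebraic group, and its action is transitive. So $X$ is homogeneous.

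The variety $X$ determines the quadruple. It determines $\cA$ and $Z$ by Proposition \ref{presentation}. We have $K\in\mathcal K$ and $Q=\alpha_K^{-1}(0)$. Let $\cA_\aff\subset K'\subset K$. By the uniqueness of $\alpha_K$, we have $K'\in\mathcal K$ if and only if $Q$ has a pointed reduction to $K'$, that is, if and only if $Q/K'$ is trivial. Thus (ii) says precisely that $K$ is the smallest element of $\mathcal K$.

Conversely, let $X$ be pointed, anti-affine and homogeneous. Take its presentation, the smallest $K\in\mathcal K$ and $Q=\alpha_K^{-1}(0)$. Then $X=(\cA\times Q)/K$. The group $K$ is affine and (i) holds, by Lemma \ref{smallest}. Condition (ii) holds by the equivalence just proved.
\end{proof}

\section{Cartier dual and classification of homogeneous varieties}

\subsection{Classification}

To make Theorem \ref{quadruples} explicit we use the classification of principal bundles of C.~and F.~Sancho de Salas.

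\begin{theorem}[\cite{SS09}]\label{cartier}
Let $W$ be a pointed anti-affine variety and $K$ a commutative affine group scheme. Sending $P$ to the homomorphism $\chi\mapsto P(\chi)$ gives a bijection from the isomorphism classes of pointed $K$-bundles over $W$ to $\Hom(K^D,\bPic(W))$.
\end{theorem}

For connected $K$ the next lemma is also in \cite{SS09}.

\begin{lemma}\label{pairs}
Let $Y$ be an abelian variety and $K$ a commutative affine group scheme. The quasi-abelian extensions $0\to K\to\cA\to Y\to0$ are classified by the injective homomorphisms $\phi\colon K^D\to\bPic^0(Y)$.
\end{lemma}

\begin{proof}
Such an extension is a pointed $K$-bundle over $Y$, and the bundle determines it by Theorem \ref{groups}(1). The bundle is stable under translations, so its homomorphism $\phi$ takes values in $\bPic^0(Y)$. If $\phi$ kills $\chi\in K^D(S)$, then $\cA\times S$ has an invertible function of weight $\chi$. This function comes from $S$, so $\chi$ is trivial.

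Conversely, let $P$ be the bundle of an injective $\phi\colon K^D\to\bPic^0(Y)$. It is stable under translations, so Lemma \ref{lift} gives an extension $\widetilde Y$ of $Y$ by $K$. Acting on the base point identifies $\widetilde Y$ with $P$. The subgroup $P_\qa$ maps onto $Y$, as in Remark \ref{affineN}, so it is a reduction of $P$ to $K'=K\cap P_\qa$. Then $\phi$ kills $(K/K')^D$. Hence $K'=K$ and $P=P_\qa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cartier} and Lemma \ref{pairs}, an admissible quadruple amounts to $Y$, $Z$, a commutative affine group scheme $K$ and two homomorphisms
$$\phi\colon K^D\hookrightarrow\bPic^0(Y),\qquad\psi\colon K^D\to\bPic(Z),$$
subject to (i) and (ii). Condition (i) says that a transitive connected algebraic group fixes $\psi$. The finite subgroups of $K^D$ are the duals of the finite quotients $K/K'$, and $Q/K'$ is classified by the restriction of $\psi$ to $(K/K')^D$. So (ii) says that $\psi$ vanishes on no non-trivial finite subgroup. It remains to describe $K^D$.

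\emph{Positive characteristic.} By Theorem \ref{groups}(3), $K$ is an extension of a finite group scheme by a torus. So $\Lambda=K^D$ is an extension of a Galois lattice by a finite group scheme, and it is a discrete group. Conversely every discrete group is such an extension, the finite subgroup being the inverse image of the torsion of $\Lambda/\Lambda^0$. By Cartier duality it is therefore the dual of a commutative affine group scheme $K$ of finite type. We put $\lambda=\psi$.

\emph{Characteristic zero.} Here $K$ is canonically the product of a group of multiplicative type and a vector group. Write $K=\Lambda^D\times V^*$, with $\Lambda$ discrete and $V$ a vector space. Then $K^D$ is the product of $\Lambda$ and the formal additive group of $V$. The $V^*$-bundles over a variety $W$ are classified by the linear maps $V\to H^1(W,\cO_W)$, which are the differentials of the homomorphisms of Theorem \ref{cartier}. So $\psi$ amounts to a pair $(\lambda,v)$, and $\phi$ amounts to maps $\Lambda\to\bPic^0(Y)$ and $V\to H^1(Y,\cO_Y)$. The kernel of $\phi$ is trivial if and only if its group of $\kb$-points and its Lie algebra vanish, that is, if and only if both maps are injective. Finally, the finite subgroups of $K^D$ are those of $\Lambda$.

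The bijection and the bundle structure now follow from Theorem \ref{quadruples}. The description of the varieties $Z$ follows from Theorem \ref{structure} and Remark \ref{affineN}.
\end{proof}

\begin{corollary}
If $k$ is algebraic over a finite field, every pointed anti-affine homogeneous variety is a principal bundle, with finite structural group, over the product of an abelian variety and a rationally connected homogeneous variety.
\end{corollary}

\begin{proof}
We have $V=0$, and $\Lambda(\kb)$ is a finitely generated subgroup of the torsion group $\Pic^0(Y_\kb)$.
\end{proof}

The next lemma shows that every connected algebraic group acting on $Z$ fixes $\lambda$ when $\Lambda$ is \'etale.

\begin{lemma}\label{linebundle}
Let $Z$ be a pointed rationally connected homogeneous variety, $a\colon L\times Z\to Z$ an action of a connected algebraic group, and $\cL$ a line bundle on $Z$. Then $\mathcal D=a^*\cL\otimes p_2^*\cL^{-1}$ is the pull-back of a line bundle on $L$.
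\end{lemma}

\begin{proof}
By Theorem \ref{facts} we may assume that $L$ is affine. Since $Z$ is anti-affine, the claim means that $p_{1*}\mathcal D$ is invertible and that $p_1^*p_{1*}\mathcal D\to\mathcal D$ is an isomorphism. So we may assume $k=\kb$.

Let $U$ be a neighbourhood of $e$ in $L$ which is isomorphic to an open subset of an affine space. As $Z$ is smooth, $\Pic(Z)\to\Pic(U\times Z)$ is surjective. Since $\mathcal D$ is trivial on $\{e\}\times Z$, it is trivial on $U\times Z$. It is therefore given by a divisor supported on $(L\setminus U)\times Z$, and such a divisor comes from $L$.
\end{proof}

\begin{example}
Let $\Lambda$ be generated by a line bundle $\cL\in\Pic^0(Y)$ of infinite order, and let $V=0$, $Z=\bP^1$ and $\lambda(\cL)=\cO(m)$. For $m\geq0$ we obtain pairwise non-isomorphic pointed varieties. For $m=0$ we get the product of a quasi-abelian variety and $\bP^1$.

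Torsion in $\Lambda$ also occurs. The $G_m$-bundle $Z$ of $\cO(2,-2)$ on $\bP^1\times\bP^1$ is linear, homogeneous and anti-affine, and $\cO(1,-1)$ has order $2$ in $\Pic(Z)$. We may pair it with any element of order $2$ of $\Pic^0(Y)$.
\end{example}

\subsection{The connected automorphism group}

\begin{theorem}\label{aut}
Let $X$ be a pointed anti-affine homogeneous variety. There is a connected algebraic group $\Aut^0(X)$ acting faithfully on $X$, through which every action of a connected algebraic group on $X$ factors. (These actions need not fix the base point.) The group $\Aut^0(Z)$ is affine, and there is a central extension
$$1\to\cA\to\Aut^0(X)\to L_{\lambda,v}\to1,$$
where $L_{\lambda,v}$ is the largest connected algebraic subgroup of $\Aut^0(Z)$ that fixes $(\lambda,v)$.
\end{theorem}

\begin{proof}
We first treat $Z$. Let $\cL$ be very ample on $Z$. By Theorem \ref{structure}, $M=H^0(Z,\cL)$ is finite dimensional, and it defines an immersion $Z\to\bP(M)$. Let $\Gamma$ be the group of elements of $\PGL(M)(k_s)$ which map $Z_{k_s}$ onto itself. Its Zariski closure is a smooth Galois-stable subgroup, so it is defined over $k$. This subgroup stabilizes the closure of $Z$ and the boundary of $Z$, hence $Z$. Let $\Aut^0(Z)$ be its identity component.

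The action on $Z$ is faithful. Indeed, an element of $\mathrm{GL}(M)(S)$ inducing the identity of $Z\times S$ acts on sections through an automorphism of the pull-back of $\cL$. Such an automorphism is a scalar, since $Z$ is anti-affine.

Let a connected algebraic group $L$ act on $Z$. Lemma \ref{linebundle} gives a homomorphism $L\to\PGL(M)$ for which the immersion is equivariant. It maps the dense subgroup $L(k_s)$ into $\Gamma$, so it factors through $\Aut^0(Z)$.

Now consider $X$. Two connected algebraic subgroups of $\Aut^0(Z)$ fixing $(\lambda,v)$ generate another one, so $L=L_{\lambda,v}$ exists. Let $G_L$ be the extension of $L$ by $\cA$ defined in \eqref{GL}. It acts faithfully on $X$, because $L$ acts faithfully on $Z$ and $\cA$ acts freely on $X$.

Let a connected algebraic group $G'$ act on $X$. By Proposition \ref{presentation} and Lemma \ref{smallest}, it acts on $Z$ through a homomorphism $G'\to L$. The fibre product $G''=G'\times_LG_L$ is an extension of $G'$ by $\cA$, so it is a connected algebraic group. Its two actions on $X$ induce the same action on $Z$. They therefore differ by a morphism $G''\times X\to\cA$, which by rigidity does not depend on the point of $X$. So every point of $G'$ acts on $X$ as a point of $G_L$, locally for the fppf topology. As $G_L$ is a subsheaf of the automorphism sheaf of $X$, the action of $G'$ factors through $G_L$. Thus $\Aut^0(X)=G_L$.
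\end{proof}

\end{document}
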